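\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Div}{div}

\title{Sharp convergence rates of Gibbs samplers for Bayesian error-in-variable regression}
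\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 3-variable Gibbs sampler for multivariate Bayesian error-in-variable (EIV) regression is known to be geometrically ergodic, but its rate has not been determined. We bound the rate under deterministic scale conditions on the data and priors. The number of features may be proportional to the sample size $n$, and the model need not be identifiable. When the features have a common error covariance, the relaxation time is $O(n)$ in general, $O(n^{2/3})$ for well-conditioned designs, and $O(1)$ for regular data. These orders are attained. With one response and one mismeasured feature, our bound has the correct order for every data set satisfying the conditions. The sharp $O(n)$ bound extends to errors in the response. With unequal error variances, the relaxation time can be exponential in $n$.
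\end{abstract}

\tableofcontents

\section{Introduction}

Features in astrophysical and epidemiological regressions are often recorded with an error of known size \cite{Carroll,Kelly}. Bayesian error-in-variable (EIV) regression treats the true features as latent variables. Let $Y_i\in\R^m$ be a response, $Z_i\in\R^q$ exactly observed features, and $X_i\in\R^p$ a noisy version of the features $A_i$. Independently for $i=1,\ldots,n$, the model with errors in the features is
\begin{equation}\label{eq:model1}
\begin{gathered}
Y_i\mid A_i,\Theta,\B,\Sigma\sim N_m(\Theta^TZ_i+\B^TA_i,\Sigma),\\
X_i\mid A_i\sim N_p(A_i,V_i),\ A_i\sim N_p(\bar a_i,\bar V_i)\ \text{(classical)}
\quad\text{or}\quad A_i\mid X_i\sim N_p(X_i,V_i)\ \text{(Berkson)}.
\end{gathered}
\end{equation}
If the response is also mismeasured, the first line becomes
\begin{equation}\label{eq:model2}
Y_i\mid\V_i\sim N_m(\V_i,U_i),\qquad
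\V_i\mid A_i,\Theta,\B,\Sigma\sim N_m(\Theta^TZ_i+\B^TA_i,\Sigma).
\end{equation}
The covariances $V_i,U_i$ are known. The coefficients have a normal prior, and $\Sigma$ has an independent inverse-Wishart prior.

Brown \cite[Theorem 1]{Brown} proved that a 3-variable deterministic scan Gibbs sampler for these posteriors is always geometrically ergodic. His drift bound is uniform in the state, so the result of Brown and Khare \cite[Theorem 2.1]{BK} upgrades the conclusion to a weighted form of uniform ergodicity. The minorization constant in \cite{Brown} comes from compactness, and neither result says how the number of iterations grows with $n$. Brown names the lack of an explicit rate as a drawback. It matters in practice: Kelly \cite{Kelly} reported that a related sampler gets stuck when the residual variance is small relative to the measurement error.

Large-sample bounds are available for other Gibbs samplers. Ekvall and Jones \cite{EJ} treat vector autoregressions without measurement error. Ascolani and Zanella \cite{AZ} obtain bounded warm-start mixing times for hierarchical models, using random data and a Bernstein--von Mises theorem for a global parameter of fixed dimension. Kamatani \cite{Kamatani} studies samplers that degenerate as $n$ grows. A normal approximation is not generally available for \eqref{eq:model1}, because the slope can be unidentified and $\Sigma$ can concentrate near a singular matrix.

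Our main result bounds the rate of Brown's sampler for a fixed data set, under the scale conditions of Assumption~\ref{as}. Let $\lambda$ be one plus the smallest eigenvalue of the Gram matrix of the design. For \eqref{eq:model1} with a common error covariance, the relaxation time is at most a constant times the posterior median of
\[
n\norm{(\Sigma^{-1}+\lambda\Sigma^2)^{-1}}_2 .
\]
This is at most $n\lambda^{-1/3}$. When $m=p=1$, we prove a matching lower bound for every data set, which quantifies the effect that Kelly described. Unequal error covariances cost a factor $\exp(C(\Delta-c\lambda)_+)$, where $\Delta$ measures their total spread. An example shows that exponential dependence on $\Delta$ is unavoidable. Thus geometric ergodicity cannot be strengthened to a polynomial bound over the whole model class.

The proof follows the principle that latent-variable algorithms are governed by missing information \cite{DLR,LWK}. We use the Cram\'er--Rao inequality to pass from a Poincar\'e inequality to the sampler, a device also described in \cite{Transfer}. We borrow Olsen's convexifying change of variables for the Tobit model \cite{Olsen}, Lyapunov localization \cite{BBCG}, bounded perturbations \cite{HS}, the transport proof of the log-Sobolev inequality \cite{CE}, and super-Poincar\'e inequalities \cite{Wang}. The main new step is to show that the inverse-Wishart prior supplies enough curvature to offset the growth of the missing information near singular $\Sigma$.

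Section~\ref{sec:general} proves the upper bound for a general density and then treats models \eqref{eq:model1} and \eqref{eq:model2}. Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:conclusion} lists what remains open.

\section{Convergence rate of the general Gibbs sampler for EIV regression}\label{sec:general}

Write $\norm\cdot$ for the Euclidean or Frobenius norm, $\norm\cdot_2$ for the spectral norm, and $\norm\cdot_\pi$ for the norm or operator norm on $L^2(\pi)$. Fix $R\in\R^{n\times m}$, $M\in\R^{n\times q}$ and $\tilde X=(d_1,\ldots,d_n)^T\in\R^{n\times p}$. Fix also $a_0>0$, a vector $c_0$, and positive definite matrices $B_0,C_0,D_1,\ldots,D_n$. Put $k=p+q$, $a=a_0+m+1$, and
\[
\Gamma=\begin{pmatrix}\Theta\\ \B\end{pmatrix},\quad W=(M\ \ \tilde X),\quad W_A=(M\ \ A),\quad E=R-W_A\Gamma,\quad \Psi=B_0+E^TE .
\]
Rows are written as column vectors $R_i,W_i,W_{A,i},e_i$. Let $\gamma$ stack $\mathrm{vec}(\Theta)$ and $\mathrm{vec}(\B)$, and let $\phi(\Gamma)=\frac12(\gamma-c_0)^TC_0^{-1}(\gamma-c_0)$. The general target $\Pi_n$ of \cite{Brown} has density
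\begin{equation}\label{eq:density}
\pi_n(A,\Gamma,\Sigma)\propto\det(\Sigma)^{-(n+a)/2}
\exp\Big(-\tfrac12\tr(\Sigma^{-1}\Psi)-\tfrac12\sum_i\norm{D_i^{-1/2}(A_i-d_i)}^2-\phi(\Gamma)\Big).
\end{equation}
One iteration draws $\Sigma\sim\mathcal W^{-1}(n+a_0,\Psi)$, then $\Gamma$, and then $A$, the last two from their normal full conditionals. Let $P$ be the resulting kernel. For a state $\omega=(A,\Gamma,\Sigma)$, the drift function of \cite{Brown} is
\[
V(\omega)=\tfrac12\sum_i\norm{D_i^{-1/2}(A_i-d_i)}^2+\tfrac12\gamma^TC_0^{-1}\gamma .
\]

\begin{assumption}\label{as}
For a constant $K\ge2$:
\begin{enumerate}
\item[(a)] $m,a_0,\norm{c_0}\le K$, $k\le(1-1/K)n$, and the eigenvalues of $B_0,C_0,D_i$ lie in $[1/K,K]$;
\item[(b)] $\norm R_2^2,\norm W_2^2\le Kn$, $M^TM\succeq(n/K)I$, and $(R-W\Gamma)^T(R-W\Gamma)\succeq(n/K)I$ for every $\Gamma$.
\end{enumerate}
\end{assumption}

The last condition says that the least squares residual covariance is nondegenerate. There is no lower bound on $\tilde X$, and the data need not come from the model. Below, $c,C>0$ depend only on $K$ and may change from line to line. The symbol $\asymp$ hides such constants, and $n$ is always larger than a constant depending only on $K$.

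Let $D=n^{-1}\sum_iD_i$ and $\delta_i=\norm{D_i-D}_2$, and define
\[
\lambda=1+\lambda_{\min}(W^TW),\qquad
\Delta=\Big\lVert\sum_i\delta_i\,(1,R_i^T,W_i^T)^T(1,R_i^T,W_i^T)\Big\rVert_2 .
\]
For a common error covariance $\Delta=0$, and for bounded rows $\Delta$ has the order of $\sum_i\delta_i$. Let $\tau$ be a median under $\Pi_n$ of $n\norm{(\Sigma^{-1}+\lambda\Sigma^2)^{-1}}_2$. Since $s^{-1}+\lambda s^2\ge\lambda^{1/3}$ for $s>0$, we have $\tau\le n\lambda^{-1/3}$. The relaxation time is
\[
\trel=\min\{t:\norm{P^t-\Pi_n}_{\Pi_n}\le1/2\}.
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{as}, there are $c,C$ such that the following hold with
\[
\kappa=C\exp\big(C(\Delta-c\lambda)_+\big),\qquad \rho=\exp\big(-1/(\kappa\tau)\big).
\]
\begin{enumerate}
\item[(i)] $\norm{P^t-\Pi_n}_{\Pi_n}\le\rho^{t-1}$ for $t\ge1$, and $\trel\le\kappa\tau$.
\item[(ii)] For every state $\omega$ and every $t\ge t_0=\kappa\,(V(\omega)+n\log n)$,
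\[
\sup_{\Var_{\Pi_n}f\le1}\Big|P^tf(\omega)-\int f\,d\Pi_n\Big|\le\rho^{\,t-t_0}.
\]
\item[(iii)] $\sup_\omega\norm{P^t(\omega,\cdot)-\Pi_n}_{\mathrm{TV}}\le1/4$ for $t\ge\kappa n^4$.
\end{enumerate}
\end{theorem}

The naive initialization $A=\tilde X$, $\Gamma=0$ has $V=0$, so its burn-in is at most $\kappa n\log n$.

\begin{proof}
The constants inside $\kappa$ may also change from line to line, so fixed powers of $\kappa$ are again written $\kappa$.

The pairs $x_t=(\Gamma_t,\Sigma_t)$, $t\ge1$, form a Markov chain. Its kernel $Q$ draws $A$ given $x$, then $\Sigma'$ given $(A,\Gamma)$, and then $\Gamma'$ given $(A,\Sigma')$. Put
\[
r_i=R_i-\Gamma^TW_i,\quad \Omega_i=\Sigma+\B^TD_i\B,\quad \Omega=\Sigma+\B^TD\B,\quad w_i=\Omega_i^{-1}r_i ,
\]
so that $K^{-2}\Omega\preceq\Omega_i\preceq K^2\Omega$. Integrating out $A$ shows that the invariant law of $Q$ is $\pi\propto e^{-F}$, where
\[
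F=\tfrac12\sum_i\big(\log\det\Omega_i+r_i^T\Omega_i^{-1}r_i\big)+\tfrac a2\log\det\Sigma+\tfrac12\tr(B_0\Sigma^{-1})+\phi(\Gamma).
\]
Given $x$, the $A_i$ are independent and normal with precisions $T_i=D_i^{-1}+\B\Sigma^{-1}\B^T$, and
\begin{equation}\label{eq:moments}
\E_xA_i=d_i+D_i\B w_i,\qquad \E_xe_i=\Sigma w_i,\qquad \Cov_xe_i=\B^TT_i^{-1}\B=\Sigma-\Sigma\Omega_i^{-1}\Sigma\preceq\Sigma .
\end{equation}

Dots denote directional derivatives. Let $\cI_x(\dot x)$ be the Fisher information of the law of $(A,\Sigma')$ given $x$, in direction $\dot x$. For bounded $f$, put $h=Qf$, $\cD=Q(f^2)-(Qf)^2$, and $\bar\cD=\int\cD\,d\pi=\norm f_\pi^2-\norm{Qf}_\pi^2$. Differentiation under the integral shows that $h$ is $C^1$, and the Cram\'er--Rao inequality gives
\begin{equation}\label{eq:CR}
\dot h^2\le\cI_x(\dot x)\,\cD(x).
\end{equation}
The score of $A$ given $x$ is the centered version of
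\[
\cZ=\sum_i\big(\tfrac12e_i^T\Sigma^{-1}\dot\Sigma\Sigma^{-1}e_i+e_i^T\Sigma^{-1}\dot\Gamma^TW_{A,i}\big).
\]
The conditional information of the inverse-Wishart draw is $\frac12(n+a_0)\norm{\Psi^{-1/2}\dot\Psi\Psi^{-1/2}}^2$. Since $\norm{E\Psi^{-1/2}}_2\le1$, the chain rule for information yields
\begin{equation}\label{eq:info}
\cI_x(\dot x)\le\Var_x\cZ+Cn\,\E_x\norm{W_A\dot\Gamma\Psi^{-1/2}}^2 .
\end{equation}
We will also use the coordinates $z=(L,G,H)$ and the matrix $S$ given by
\[
L=\Omega^{-1/2},\qquad G=\Theta L,\qquad H=D^{1/2}\B L,\qquad S=I-H^TH=L\Sigma L .
\]
In these coordinates the following set is compact and convex:
\[
\cC=\{b^{-1}I\preceq L\preceq bI,\ \norm G\le b,\ S\succeq(b\sqrt n)^{-1}I\}.
\]

\medskip\noindent\emph{Step 1: reduction to $\cC$.}
We show that, for a large enough constant $b$,
\begin{equation}\label{eq:tail}
\pi(\cC)\ge\tfrac34,\qquad \int h^2d\pi\le C\int_{\cC}h^2d\pi+C\bar\cD .
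\end{equation}
The argument applies to any bounded $C^1$ function $h$ and bounded $\cD\geq 0$ satisfying \eqref{eq:CR}.

Take a small $\e>0$. Until it is fixed, constants that depend on it are written $C_\e$. Let $\ell=\e^{-3}$, $N=\Omega(\Omega+\ell I)^{-1}$ and $\Lambda=\e(\Sigma+\ell N)$. Then
\begin{equation}\label{eq:N}
N^2\preceq N\preceq\e^2\Lambda,\qquad\Lambda\preceq2\e\Omega,\qquad(I-N)\Omega(I-N)\preceq\ell N\preceq\ell I .
\end{equation}
In this step we differentiate along the vector field $v$ defined by
\[
\dot\Gamma=\Gamma N,\qquad\dot\Sigma=N\Sigma+\Sigma N-2\Lambda .
\]
Put $y_1=\sum_iw_i^T\Lambda w_i$, $y_2=\tr(\Sigma^{-1}\Lambda\Sigma^{-1})$ and $y=y_1+y_2$. From $\dot\Omega_i=N\Omega_i+\Omega_iN-2\Lambda$ and $\dot r_i=N(r_i-R_i)$ we get
\begin{align*}
\dot F={}&(n+a)\tr N+y_1-\sum_i\tr(\Omega_i^{-1}\Lambda)-\sum_iw_i^TNR_i\\
&+\tr(B_0\Sigma^{-1}\Lambda\Sigma^{-1})-a\tr(\Sigma^{-1}\Lambda)-\tr(B_0\Sigma^{-1}N)+\dot\phi .
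\end{align*}
By \eqref{eq:N}, the two sums on the first line total at most $y_1/4+C\e n$. Also $\norm{\Sigma^{-1}N}^2\le y_2$, so the three trace terms on the second line contribute at least $y_2/(2K)-C_\e$.

To bound $\dot\phi$, let $\chi=\norm{(R-W\Gamma)L}^2$. Assumption~\ref{as} gives $n\norm L^2\le K\chi$. Moreover $\norm{\B L}\le C$ and $\norm{M\Theta L}\le\sqrt\chi+\norm{RL}+\norm{\tilde X\B L}$. Hence
\begin{equation}\label{eq:coercive}
\norm L^2+\norm{\Gamma L}^2\le C(1+\chi/n).
\end{equation}
By \eqref{eq:N} and Cauchy--Schwarz,
\[
K^{-2}\chi\le\sum_ir_i^TNw_i+\sum_ir_i^T(I-N)w_i\le C_\e\sqrt{y_1}\,\big(\sqrt n(1+\norm\Gamma)+\sqrt\chi\big).
\]
Therefore $\norm{\Gamma(I-N)}^2\le\ell\norm{\Gamma L}^2\le C_\e(1+y_1/n+\norm\Gamma\sqrt{y_1/n})$, and
\[
\dot\phi\ge c\norm\Gamma^2-C\big(1+\norm{\Gamma(I-N)}^2\big)\ge-C_\e(1+y_1/n).
\]

The change of variables to $(\Gamma,\Omega)$ has unit Jacobian. At fixed $\Gamma$, the map $\dot\Omega=2\Omega-2\ell N-2\Lambda$ is $C$-Lipschitz in $\Omega$. Thus $|\Div v-k\tr N|\le C$. Let $\zeta=n/(n+\tr\Sigma^{-1})$. The derivative of $\tr\Sigma^{-1}$ is $2y_2-2\tr(\Sigma^{-1}N)$, so $\dot\zeta/\zeta\le2$. Collecting terms, for $n\ge C_\e$,
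\[
\cG:=\dot F-\Div v-\dot\zeta/\zeta\ \ge\ (n/K)\tr N+cy-C\e n .
\]
With $\cO=\{\tr N\le1/2,\ y\le n\}$ and $\e$ small, it follows that
\begin{equation}\label{eq:G}
\cG\ge c(n+y)\ \text{ off }\cO,\qquad\cG\ge-C\e n\ \text{ on }\cO .
\end{equation}
On $\cO$ we have $\Omega\preceq\ell I$, hence $\Lambda\succeq\e\Omega/2$ and $\chi\le C_\e n$. Then \eqref{eq:coercive} bounds $L$ and $G$, and $y_2\le n$ gives $\tr\Sigma^{-2}\le C_\e n$. So $\cO\subset\cC$ when $b\ge C_\e$.

We next bound the information along $v$. Let $\Lambda'=\Sigma^{-1/2}\Lambda\Sigma^{-1/2}$. Since $\Gamma^TW_{A,i}=R_i-e_i$,
\[
\cZ=\sum_ie_i^T\Sigma^{-1}NR_i-\sum_ie_i^T\Sigma^{-1}\Lambda\Sigma^{-1}e_i .
\]
By \eqref{eq:moments}, $\Var_x\cZ\le C(n\tr\Sigma^{-1}+n\norm{\Lambda'}^2+\norm{\Lambda'}y_1)$. Here $\norm{\Lambda'}\le\tr\Lambda'\le C_\e(1+\min\{\sqrt{y_2},\tr\Sigma^{-1}\})$. Further, $W_A\Gamma N=RN-E+E(I-N)$ and $\Psi\succeq I/K$, so
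\[
\E_x\norm{W_A\Gamma N\Psi^{-1/2}}^2\le Cn+C\ell\,\E_x\norm{E\Sigma^{-1/2}}^2\le C_\e(n+y_1).
\]
Thus \eqref{eq:info} gives $\cI_x(v)\le C_\e n(n+y)/\zeta$.

Integration by parts gives
\begin{equation}\label{eq:parts}
\int h^2\zeta\cG\,d\pi=2\int h\dot h\zeta\,d\pi .
\end{equation}
To justify it, note that the field $h^2\zeta e^{-F}v$ vanishes faster than any power at singular $\Sigma$. The field and its divergence are integrable. Indeed, $\pi$ integrates $\norm\Sigma$ and every polynomial in $\norm\Gamma$ and $\norm{\Sigma^{-1}}$, and such polynomials bound $|\cG|$ and $|\dot h|$.

Taking $h=1$ in \eqref{eq:parts} and using \eqref{eq:G} gives $\int_{\cO^c}\zeta\,d\pi\le C\e$. The Wishart mean gives $\int\zeta^{-1}d\pi\le C$. By Cauchy--Schwarz $\pi(\cO^c)^2\le C\e$. Now fix $\e$ so that $\pi(\cO)\ge3/4$.

For general $h$, let $u=\int h^2\zeta(n+y)\,d\pi$. From \eqref{eq:CR}, \eqref{eq:G} and \eqref{eq:parts},
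\[
cu\le Cn\int_{\cO}h^2d\pi+C\sqrt{nu\bar\cD}.
\]
Hence $u\le Cn(\int_{\cO}h^2d\pi+\bar\cD)$. Finally $y_2\ge\e\tr\Sigma^{-1}$, so $\zeta(n+y)\ge\e n$. This proves \eqref{eq:tail}.

\medskip\noindent\emph{Step 2: the information on $\cC$.}
Let $x\in\cC$. Then $\norm\Gamma,\norm\Sigma\le C$ and $\sum_i\norm{w_i}^2\le Cn$. By \eqref{eq:moments},
\begin{equation}\label{eq:coremom}
\E_x\norm{E\Sigma^{-1/2}}^2\le Cn,\qquad\E_x(A-\tilde X)^T(A-\tilde X)\preceq CnI,\qquad\E_xW_A^TW_A\preceq CnI .
\end{equation}
We claim that $\E_xE^TE\succeq cn\Sigma$. The seminorm $\cN(u)=(\E_x\norm{Eu}^2/n)^{1/2}$ on $\R^m$ is at most $C\norm{\Sigma^{1/2}u}$. Let $u'=\Omega^{-1}\Sigma u$. Comparing $D_i$ with $D$ in \eqref{eq:moments},
\[
\norm{\Sigma^{1/2}(u-u')}^2+\norm{D^{1/2}\B u'}^2=u^T(\Sigma-\Sigma\Omega^{-1}\Sigma)u\le K^2\cN(u)^2 .
\]
In particular $\cN(u')\le C\cN(u)$. Since $R-W\Gamma=E+(A-\tilde X)\B$, Assumption~\ref{as} gives $\norm{u'}\le C(\cN(u')+\norm{\B u'})\le C\cN(u)$. Hence $\norm{\Sigma^{1/2}u}\le C\cN(u)$, as claimed.

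The entries of $\Sigma^{-1/2}E^TE\Sigma^{-1/2}$ are quadratic polynomials in Gaussian variables with variance at most $Cn$. Their fourth central moments are therefore at most $Cn^2$. So $\Psi\succeq cn\Sigma$ outside an event of probability $Cn^{-2}$, while always $\Psi\succeq B_0\succeq c\Sigma$. It follows that $\E_x\norm{\Sigma^{1/2}\Psi^{-1}\Sigma^{1/2}}_2^2\le Cn^{-2}$. By Cauchy--Schwarz and the Gaussian fourth moment bound, every matrix $\Xi$ that is affine in $A$ satisfies
\begin{equation}\label{eq:Psi}
n\,\E_x\norm{\Xi\Psi^{-1/2}}^2\le C\,\E_x\norm{\Xi\Sigma^{-1/2}}^2 .
\end{equation}
The Gaussian Poincar\'e inequality gives $\Var_x\cZ\le\sum_i\E_x\norm{T_i^{-1/2}\nabla_{A_i}\cZ}^2$, where
\[
\nabla_{A_i}\cZ=\dot\B\Sigma^{-1}e_i-\B\Sigma^{-1}(\dot\Sigma\Sigma^{-1}e_i+\dot\Gamma^TW_{A,i}).
\]
We have $T_i^{-1}\preceq KI$ and $\norm{T_i^{-1/2}\B\Sigma^{-1/2}}_2\le1$. Combining \eqref{eq:info}, \eqref{eq:coremom} and \eqref{eq:Psi},
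\[
\cI_x(\dot x)\le Cn\big(\norm{\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2}}^2+\norm{\dot\Gamma\Sigma^{-1/2}}^2\big)
=Cn\big(\norm{S^{-1/2}L\dot\Sigma LS^{-1/2}}^2+\norm{\dot\Gamma LS^{-1/2}}^2\big).
\]

Let $s_1\le\dots\le s_m\le1$ be the eigenvalues of $S$, and define
\[
\cQ=\norm{R\dot L-M\dot G-\tilde XD^{-1/2}\dot H}^2,\qquad
|\dot z|_z^2=\norm{S^{-1/2}\dot SS^{-1/2}}^2+\norm{\dot HS^{-1/2}}^2+\frac{\cQ}{ns_1}.
\]
Assumption~\ref{as}(b) gives, in turn,
\begin{equation}\label{eq:Q}
n\norm{\dot L}^2\le K\cQ,\qquad\norm{M\dot G+\tilde XD^{-1/2}\dot H}^2\le C\cQ,\qquad\lambda\norm{\dot z}^2\le C(\cQ+\norm{\dot H}^2).
\end{equation}
The second bound and $M^TM\succeq(n/K)I$ also give $\norm{\dot GS^{-1/2}}\le C|\dot z|_z$. Now $L\dot\Sigma L=\dot S-\dot LL^{-1}S-SL^{-1}\dot L$, and $\dot\Gamma L+\Gamma\dot L$ has blocks $\dot G$ and $D^{-1/2}\dot H$. We conclude that
\begin{equation}\label{eq:infocore}
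\cI_x(\dot x)\le Cn|\dot z|_z^2\qquad\text{on }\cC .
\end{equation}

\medskip\noindent\emph{Step 3: convexity on $\cC$.}
Derivatives are now taken along straight lines in $z$. Let
\[
J_i=L\Omega_iL=I+H^TD^{-1/2}(D_i-D)D^{-1/2}H,\qquad
\cR=\tfrac12\sum_i\big(\log\det J_i+(Lr_i)^T(J_i^{-1}-I)Lr_i\big).
\]
The eigenvalues of $J_i$ lie in $[K^{-2},K^2]$. The matrix $J_i-I$ and its first two derivatives are $O(\delta_i)$, and $Lr_i$ is linear in $z$ and in $(R_i,W_i)$. Hence, on $\cC$,
\begin{equation}\label{eq:R}
|\cR|\le C\Delta,\qquad|\dot\cR|\le C\Delta\norm{\dot z},\qquad|\ddot\cR|\le C\Delta\norm{\dot z}^2 .
\end{equation}
The Jacobian of $z\mapsto x$ is a constant multiple of $\det(L)^{-k}$ times the Jacobian of $L\mapsto L^{-2}$. So the negative log density of $z$ is, up to a constant,
\begin{equation}\label{eq:potential}
\Phi_0+\tfrac12\tr(B_0LS^{-1}L)+\tfrac a2\log\det S+\cR+\phi+g(L),
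\end{equation}
where $|\phi|,|g|\le C$ on $\cC$ and
\[
\Phi_0=-(n-k)\log\det L+\tfrac12\norm{RL-MG-\tilde XD^{-1/2}H}^2 .
\]
For a small constant $\eta>0$, put
\[
\Phi=\Phi_0+\tfrac12\tr(B_0LS^{-1}L)-\frac a2\int_0^\eta\tr(S+uI)^{-1}du+\min\{1,\eta\lambda/\Delta\}\,\cR ,
\]
and let $\mu\propto e^{-\Phi}$ on $\cC$. The integral equals $\log\det(S+\eta I)-\log\det S$. Thus $\Phi$ differs from \eqref{eq:potential} by at most $C+C(\Delta-\eta\lambda)_+$. Since $\pi(\cC)\ge3/4$,
\begin{equation}\label{eq:compare}
\kappa^{-1}\le d\pi/d\mu\le\kappa\qquad\text{on }\cC .
\end{equation}

Because $\ddot S=-2\dot H^T\dot H$, the second derivative of $\frac12\tr S^{-1}$ is
\[
\cT=\norm{S^{-1/2}\dot SS^{-1}}^2+\norm{\dot HS^{-1}}^2 .
\]
In an eigenbasis of $S$, this expression decreases when $S$ is replaced by $S+uI$. The second derivative of $\frac12\tr(B_0LS^{-1}L)$ is
\[
\norm{S^{-1/2}(\dot L-\dot SS^{-1}L)B_0^{1/2}}^2+\norm{\dot HS^{-1}LB_0^{1/2}}^2\ge c\cT-C\sqrt n\norm{\dot L}^2 .
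\]
Also $\ddot\Phi_0\ge\cQ$. By \eqref{eq:Q} and \eqref{eq:R}, the last two terms of $\Phi$ have second derivative at least $-C\eta(\cQ+\cT)$. For small $\eta$ and large $n$, therefore,
\begin{equation}\label{eq:convex}
\ddot\Phi\ge c(\cQ+\cT)\ge c\lambda\norm{\dot z}^2 .
\end{equation}

Let $\Upsilon(z)=\min_j(s_j^{-1/2}+\sqrt\lambda\,s_j)$, so that $1\le\Upsilon\le C\sqrt n$. We deduce three inequalities for $z,z'\in\cC$:
\begin{align}
\ddot\Phi&\ge c\,\Upsilon(z)^2|\dot z|_z^2,\label{eq:c1}\\
\Phi(z')-\Phi(z)-\nabla\Phi(z)\cdot(z'-z)&\ge c\,|z'-z|_z^2,\label{eq:c2}\\
\Phi(z)+\Phi(z')-2\Phi\big(\tfrac{z+z'}2\big)&\ge c\,(\Upsilon(z)-\Upsilon(z'))^2.\label{eq:c3}
\end{align}
For \eqref{eq:c1}, work in an eigenbasis of $S$. Use \eqref{eq:convex}, $\norm{\dot S}\le2\norm{\dot H}$, and, for $i\le j$,
\[
\frac{\Upsilon^2}{s_is_j}\le\frac2{s_i^2s_j}+2\lambda,\qquad
\frac{\Upsilon^2}{s_j}\le\frac2{s_j^2}+2\lambda,\qquad
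\frac{\Upsilon^2}{ns_1}\le\frac2{ns_1^2}+\frac{2\lambda}n\le C .
\]
For \eqref{eq:c2}, take $\dot z=z'-z$, so that $S'-S=\dot S-\dot H^T\dot H$. Then
\[
\tr S'^{-1}-\tr S^{-1}+\tr(S^{-2}\dot S)=\norm{S'^{-1/2}(S'-S)S^{-1}}^2+\norm{\dot HS^{-1}}^2
\ge c\big(\norm{\dot SS^{-1}}^2+\norm{\dot HS^{-1}}^2\big),
\]
because $S'\preceq I$ and $\norm{\dot H}_2\le2$. Integrating the first inequality of \eqref{eq:convex} along the segment gives \eqref{eq:c2}.

For \eqref{eq:c3}, let $O_\pm=S^{-1}\pm S'^{-1}$. By \eqref{eq:convex}, the left side is at least $c\lambda(s_j-s_j')^2$ for each $j$. Since $S$ is matrix concave in $z$, it is also at least
\[
c\tr\big(S^{-1}+S'^{-1}-4(S+S')^{-1}\big)=c\tr(O_-O_+^{-1}O_-).
\]
Suppose $s_j\le s_j'$, the other case being symmetric. By Courant--Fischer there is a unit vector $u$ with $u^TS^{-1}u\ge1/s_j$ and $u^TS'^{-1}u\le1/s_j'$. The last trace is at least $(u^TO_-u)^2/u^TO_+u\ge(s_j^{-1/2}-(s_j')^{-1/2})^2$. These two bounds, over all $j$, give \eqref{eq:c3}.

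\medskip\noindent\emph{Step 4: functional inequalities for $\mu$.}
Let $|\nabla h|_*$ be the norm dual to $|\cdot|_z$, and put $\cE(h)=\int|\nabla h|_*^2d\mu$.

Let $f$ be a positive $C^1$ density with respect to $\mu$, and let $z\sim f\mu$. By McCann's theorem \cite{McCann}, there is a coupling with $z'\sim\mu$ for which the differential entropy of $z_t=(1-t)z+tz'$ is concave in $t$. The relative entropy of $z_t$ with respect to $\mu$ is at least $\E\log f(z_t)$. Hence
\[
\E\log f(z_t)\le(1-t)\E\log f(z)-\E\big[(1-t)\Phi(z)+t\Phi(z')-\Phi(z_t)\big],
\]
with equality at $t=0$. Differentiating there and using \eqref{eq:c2},
\[
\E\log f(z)\le\E\big[|\nabla\log f|_*|z'-z|_z-c|z'-z|_z^2\big]\le C\,\E|\nabla\log f|_*^2 .
\]
By approximation, $\mathrm{Ent}_\mu(h^2)\le C\cE(h)$ for all $C^1$ functions $h$. Apply the variational formula for entropy to $u1_{\mathcal U}$. For $u>0$ and any set with $\mu(\mathcal U)\le e^{-u}$, we obtain
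\begin{equation}\label{eq:small}
u\int_{\mathcal U}h^2d\mu\le C\cE(h)+\int h^2d\mu .
\end{equation}

The Pr\'ekopa--Leindler inequality \cite{BL} states that $(\int f_0)^2\ge\int f_1\int f_2$ for nonnegative functions with $f_0(\frac{z+z'}2)^2\ge f_1(z)f_2(z')$. With \eqref{eq:c3} it gives
\begin{equation}\label{eq:conc}
\mu(\Upsilon\le u)\,\mu(\Upsilon\ge u')\le e^{-c(u'-u)^2}\qquad(u\le u').
\end{equation}
Let $\upsilon$ be a median of $\Upsilon$ under $\mu$. We claim that
\begin{equation}\label{eq:poincare}
\Var_\mu h\le C\upsilon^{-2}\cE(h).
\end{equation}
The Brascamp--Lieb inequality \cite{BL} on the convex set $\cC$ states that $\Var_\mu h\le\int\nabla h^T(\nabla^2\Phi)^{-1}\nabla h\,d\mu$ for Lipschitz $h$. By \eqref{eq:c1}, this is at most $C\int\Upsilon^{-2}|\nabla h|_*^2d\mu$. That proves \eqref{eq:poincare} when $\upsilon$ is below any fixed constant.

For large $\upsilon$, assume $\int h\,d\mu=0$. Since $|\dot s_j|\le s_j|\dot z|_z$, we have $|\nabla\log\Upsilon|_*\le1$ almost everywhere. So there is a cutoff $0\le\psi\le1$ with $|\nabla\psi|_*\le2$, equal to $1$ on $\{\Upsilon\ge\upsilon/2\}$ and to $0$ on $\{\Upsilon\le\upsilon/4\}$. Apply Brascamp--Lieb to $h\psi$. Apply \eqref{eq:small} to $\{\Upsilon\le\upsilon/2\}$, whose mass is at most $2e^{-c\upsilon^2}$ by \eqref{eq:conc}. This gives
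\[
\int h^2d\mu\le2\Var_\mu(h\psi)+2\int_{\Upsilon\le\upsilon/2}h^2d\mu\le C\upsilon^{-2}\Big(\cE(h)+\int h^2d\mu\Big).
\]
Absorbing the last term proves \eqref{eq:poincare}.

\medskip\noindent\emph{Step 5: proof of (i).}
On $\cC$, the ordered eigenvalues of $\Sigma$ and $S=L\Sigma L$ are comparable. Hence $\norm{(\Sigma^{-1}+\lambda\Sigma^2)^{-1}}_2\asymp\Upsilon^{-2}$. The definition of $\tau$, $\pi(\cC)\ge3/4$ and \eqref{eq:compare} give $\mu(\Upsilon\ge c\sqrt{n/\tau})\ge1/(4\kappa)$. By \eqref{eq:conc}, $c\sqrt{n/\tau}\le\upsilon+C\sqrt{\log(8\kappa)}$. Thus $c\le n/\upsilon^2\le\kappa\tau$.

Let $f$ be bounded with mean zero and let $h=Qf$. By \eqref{eq:CR}, \eqref{eq:infocore} and \eqref{eq:compare}, $\cE(h)\le\kappa n\bar\cD$. Apply \eqref{eq:tail} to $h-\int h\,d\mu$, and then \eqref{eq:poincare}:
\[
\norm{Qf}_\pi^2\le\kappa\Var_\mu h+C\bar\cD\le\kappa\tau\big(\norm f_\pi^2-\norm{Qf}_\pi^2\big).
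\]
After enlarging $\kappa$, this gives $\norm{Q-\pi}_\pi\le\rho$. For $f\in L^2(\Pi_n)$ we have $P^tf=PQ^{t-1}\E[f\mid x]$. Since $\kappa\tau\ge c$, both statements in (i) follow.

\medskip\noindent\emph{Step 6: proof of (ii) and (iii).}
Start from $\omega=(A_0,\Gamma_0,\Sigma_0)$ and write $V=V(\omega)$. For $t\ge1$, the density $f_t$ of $P^t(\omega,\cdot)$ with respect to $\Pi_n$ depends only on $x$, and $f_{t+1}=Q^*f_t$. Let $\alpha_t=\norm{f_t}_\pi^2$, which is nonincreasing. The left side in (ii) is $\sqrt{\alpha_t-1}$.

By Bayes' formula,
\[
f_1(x)=\frac{\pi_n(\Gamma_0\mid A_0,\Sigma)\,\pi_n(A_0\mid\Gamma,\Sigma)}{\pi_n(A_0,\Gamma_0)} .
\]
Let $\nu$ be the normal prior density of $(A,\Gamma)$ in \eqref{eq:density}. The marginal $\pi_n(A,\Gamma)$ is proportional to $\nu\det(\Psi)^{-(n+a_0)/2}$. Always $\Psi\succeq B_0$, and at $\omega$ we have $\Psi\preceq C(n+V)^2I$. So the denominator is at least $(\max\nu)e^{-2V}(n+V)^{-Cn}$. Bounding each normal density by its maximum, the numerator is at most
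\[
(\max\nu)\big(1+C(n+V)\tr\Sigma^{-1}\big)^{mk/2}\big(1+K\norm\Gamma^2\tr\Sigma^{-1}\big)^{mn/2}.
\]
After one iteration, $\tr\Sigma_1^{-1}$ is stochastically smaller than $K$ times a chi-squared variable with $m(n+a_0)$ degrees of freedom. Given $\Sigma_1$, the matrix $\Gamma_1$ is normal with covariance at most $C_0$. Its mean minimizes $\norm{(R-W_{A_0}\Gamma)\Sigma_1^{-1/2}}^2+2\phi(\Gamma)$. Comparison with $\Gamma=0$ shows that the mean has squared norm at most $C(1+n\tr\Sigma_1^{-1})$. Gaussian and chi-squared moments of order $Cn$ are at most $n^{Cn}$. Therefore
\begin{equation}\label{eq:warm}
\log\alpha_1=\log\E f_1(x_1)\le2V+Cn\log(n+V)\le C(V+n\log n).
\end{equation}

Let $f$ be a bounded density with respect to $\pi$, let $h=Qf$, and let $u\ge2$. Apply \eqref{eq:small} to $\{h>e^u\int h\,d\mu\}$ to get $\int h^2d\mu\le2e^u(\int h\,d\mu)^2+C\cE(h)/u$. With \eqref{eq:tail} and \eqref{eq:compare}, this gives
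\[
\norm{Qf}_\pi^2\le r\big(\norm f_\pi^2-\norm{Qf}_\pi^2\big)+\kappa e^u,\qquad r=\kappa(1+n/u).
\]
By approximation this holds for densities in $L^2(\pi)$. Fix this value of $\kappa\geq 1$. While $\sqrt{\alpha_t}\ge8\kappa$, take $f=f_{t+1}$ and $u=\frac12\log\alpha_t$. Then
\[
\alpha_{t+1}^2=\langle f_t,Qf_{t+1}\rangle_\pi^2\le\alpha_t^2\,\frac{r+1/2}{r+1}.
\]
So $\log\alpha_t$ falls by at least $c\kappa^{-1}\min\{1,n^{-1}\log\alpha_t\}$ in each iteration. By \eqref{eq:warm}, $\sqrt{\alpha_t}\le8\kappa$ after $C\kappa(V+n\log n)$ iterations. Each further iteration multiplies $\sqrt{\alpha_t-1}$ by at most $\rho$. Since $\tau\le n$, enlarging $\kappa$ proves (ii).

Finally, \eqref{eq:moments} gives $\E_xV\le np+Cn(1+\norm\Gamma^2)(1+\tr\Sigma^{-1})$. The bounds on $\Sigma_1$ and $\Gamma_1$ above do not involve $\omega$, so $PV\le Cn^4$. Markov's inequality and (ii) prove (iii).
\end{proof}

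\subsection{Errors in the features}

The posterior of \eqref{eq:model1} is \eqref{eq:density} with $R=Y$ and $M=Z$. Berkson errors correspond to $d_i=X_i$ and $D_i=V_i$. Classical errors correspond to $D_i=(V_i^{-1}+\bar V_i^{-1})^{-1}$ and $d_i=D_i(V_i^{-1}X_i+\bar V_i^{-1}\bar a_i)$. When $W$ has full column rank, let $\hat\Gamma$ be the least squares estimate and put
\[
\hat\Omega=(R-W\hat\Gamma)^T(R-W\hat\Gamma)/(n-k),\qquad\hat\Sigma=\hat\Omega-\hat\B^TD\hat\B .
\]

\begin{corollary}
Consider \eqref{eq:model1} with either type of error, under Assumption~\ref{as}.
\begin{enumerate}
\item[(i)] If $\Delta\le c\lambda$, then $\trel\le Cn\lambda^{-1/3}$. This is $O(n)$ for every design and $O(n^{2/3})$ when $\lambda\ge n/K$.
\item[(ii)] If the data are regular, meaning $\lambda\ge n/K$, $\hat\Sigma\succeq I/K$ and $k+\Delta\le cn$, then $\trel\le C$.
\end{enumerate}
\end{corollary}

\begin{proof}
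In both cases $\kappa\le C$, and (i) follows from Theorem~\ref{thm:main}. For (ii), the point $\hat z$ corresponding to $(\hat\Gamma,\hat\Sigma)$ minimizes $\Phi_0$. It satisfies $S\succeq cI$ and lies in $\cC$ if $b$ was chosen large. By \eqref{eq:R}, $\norm{\nabla\Phi(\hat z)}\le C(1+\Delta)$. The divergence theorem on the convex set $\cC$ gives $\int\nabla\Phi\cdot(z-\hat z)\,d\mu\le\dim\cC\le Ck$. With \eqref{eq:convex}, we get $\int\norm{z-\hat z}^2d\mu\le C(k+\Delta)/n$. For small $c$, \eqref{eq:compare} and $\pi(\cC)\ge3/4$ then give $\pi(\Sigma\succeq I/(2K))>1/2$. Hence $\tau\le C$.
\end{proof}

\subsection{Errors in the response and features}

For model \eqref{eq:model2}, the sampler of \cite{Brown} updates $\Sigma$, then $(\V,\Gamma)$, and then $A$. Brown embeds this in \eqref{eq:density} with more than $n$ columns in $M$, which Assumption~\ref{as} excludes. We therefore keep $R,M,d_i,D_i$ as in the previous subsection. Let $U=n^{-1}\sum_iU_i$, and define $\Delta$ using $\delta_i=\max\{\norm{D_i-D}_2,\norm{U_i-U}_2\}$.

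\begin{theorem}\label{thm:response}
Suppose Assumption~\ref{as} holds and the eigenvalues of each $U_i$ lie in $[1/K,K]$. With classical or Berkson errors, the sampler for \eqref{eq:model2} satisfies
\[
\norm{P^t-\Pi_n}_{\Pi_n}\le\exp\big(-(t-1)/(\kappa n)\big)\qquad(t\ge1),
\]
where $\kappa$ has the form given in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Regard $\xi_i=R_i-\V_i$ as $m$ more latent features with prior $N_m(0,U_i)$ and coefficient matrix fixed at $I$. That is, augment $A_i$, $d_i$, $D_i$ and $\B$ by $\xi_i$, $0$, $U_i$ and $I$. Then $\Omega_i$ gains the term $U_i$, $\Omega$ gains $U$, and $H$ gains the block $U^{1/2}L$, which is linear in $z$. Now $\cI_x$ is the information of $(\V,A,\Sigma')$ given $x$. Formulas \eqref{eq:moments} and \eqref{eq:info} and Steps 2 and 3 apply to the augmented matrices, with $k$ and $\lambda$ unchanged.

In Step 1 the fixed block does not move with $v$, and this adds terms in three places. Note that now $\Omega\succeq I/K$ and $\Lambda\succeq c\e I$.
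\begin{itemize}
\item $\dot F$ gains $\sum_i\big(w_i^TU_iNw_i-\tr(\Omega_i^{-1}U_iN)\big)$. By \eqref{eq:N} and $\norm{N\Omega^{-1/2}}_2\le\ell^{-1/2}$, this is at least $-C\sqrt\e\,y_1-C\e n$.
\item $\dot\Omega$ gains $-NU-UN$, which changes $\Div v$ by at most $C$.
\item The rows of $W_A\dot\Gamma$ are $N(R_i-e_i-\xi_i)$, so $\cZ$ gains $-\sum_ie_i^T\Sigma^{-1}N\xi_i$. Both $\sum_i\E_x\norm{\xi_i}^2$ and $\E_x\norm{E\Sigma^{-1/2}}^2$ are at most $C_\e(n+y_1)$. By the Gaussian Poincar\'e inequality, \eqref{eq:info} is still at most $C_\e(n+\tr\Sigma^{-1})(n+y)$.
\end{itemize}
Hence \eqref{eq:tail} continues to hold.

Let $Q$ now be the kernel of the chain $(\V_t,x_t)$. For bounded $f$ with mean zero, put $h=Qf$, $\bar h(x)=\E_xh$ and $\cD(x)=\E_x[Q(f^2)-(Qf)^2]$. Then $\bar\cD=\norm f_{\Pi_n}^2-\norm h_{\Pi_n}^2$. Given $x$, the $\V_i$ are independent and normal, with means $\bar\V_i=R_i-U_iw_i$ and covariances $O_i=U_i-U_i\Omega_i^{-1}U_i$. As in \eqref{eq:info}, the information of $(A,\Sigma')$ given $(\V,x)$ in a direction $\dot\V$ is at most
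\begin{equation}\label{eq:infoV}
\norm{\dot\V\Sigma^{-1/2}}^2+Cn\,\E\big[\norm{\dot\V\Psi^{-1/2}}^2\mid\V,x\big].
\end{equation}

Let $r\ge1$. If $\tr\Sigma^{-1}\le rn$, then \eqref{eq:infoV} is at most $Crn\norm{\dot\V}^2$. The Cram\'er--Rao and Gaussian Poincar\'e inequalities then give $\Var_xh\le Crn\cD(x)$. The complementary event has probability at most $C/r$ given $(A,\V,\Gamma)$. Moreover $h=\E[Pf\mid\V,x]$, and $Pf$ depends only on $(A,\V,\Gamma)$. By Jensen's inequality,
\begin{equation}\label{eq:within}
\norm{h-\bar h}_{\Pi_n}^2\le Crn\bar\cD+(C/r)\norm f_{\Pi_n}^2 .
\end{equation}

Now let $x\in\cC$. The velocity $\dot\V_i=\dot{\bar\V}_i+\frac12\dot O_iO_i^{-1}(\V_i-\bar\V_i)$ transports the law of $\V$ given $x$. So the derivative of $\bar h$ is the $\E_x$-average of the derivative of $h$ in direction $(\dot\V,\dot x)$. From $\Omega_i^{-1}=LJ_i^{-1}L$, $w_i=LJ_i^{-1}(Lr_i)$ and \eqref{eq:Q},
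\[
\sum_i\big(\norm{\dot{\bar\V}_i}^2+\norm{\dot O_i}^2\big)\le C(\cQ+\Delta\norm{\dot z}^2).
\]
Both $\Sigma^{-1}$ and $O_i^{-1}\preceq U_i^{-1}+\Sigma^{-1}$ are at most $C\sqrt nI$. By \eqref{eq:Psi}, the average of \eqref{eq:infoV} is therefore at most $Cn(\cQ+\Delta\norm{\dot z}^2)$. By the chain rule, the average information in direction $\dot x$ at fixed $\V$ is at most $\cI_x(\dot x)$. Cram\'er--Rao, Cauchy--Schwarz, \eqref{eq:infocore}, \eqref{eq:convex} and \eqref{eq:c1} now give
\[
\dot{\bar h}^2\le Cn\big(|\dot z|_z^2+\cQ+\Delta\norm{\dot z}^2\big)\cD\le Cn(1+\Delta/\lambda)\,\ddot\Phi\,\cD .
\]
Since $1+\Delta/\lambda\le\kappa$, Brascamp--Lieb and \eqref{eq:compare} give $\Var_\mu\bar h\le\kappa n\bar\cD$.

The function $\bar h$ satisfies \eqref{eq:CR} with $\cD+\Var_xh$ in place of $\cD$. Apply \eqref{eq:tail} to $\bar h-\int\bar h\,d\mu$, and take $r$ in \eqref{eq:within} to be a large constant. This yields
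\[
\norm h_{\Pi_n}^2\le\kappa n\bar\cD+C\norm{h-\bar h}_{\Pi_n}^2\le\kappa n\bar\cD+\tfrac12\norm f_{\Pi_n}^2 .
\]
Hence $\norm f_{\Pi_n}^2\le\kappa n\bar\cD$, and we conclude as in Step 5.
\end{proof}

\section{Limitations of the Gibbs sampler in large samples}\label{sec:lower}

We now bound $\trel$ from below. These are also lower bounds on the worst-case total variation mixing time, up to a factor $4$. Indeed, Riesz--Thorin interpolation gives $\norm{P^t-\Pi_n}_{\Pi_n}^2\le4\sup_\omega\norm{P^t(\omega,\cdot)-\Pi_n}_{\mathrm{TV}}$.

The kernel $P$ is a product of three orthogonal projections $P_1,P_2,P_3$. Let $f$ have mean zero, and let $f=f_0,f_1,\ldots,f_{3t}=P^tf$ be its successive images, with $f_j=P_{i_j}f_{j-1}$. Then $\langle f,f_{j-1}-f_j\rangle=\langle f-P_{i_j}f,f_{j-1}-f_j\rangle$, and the squared norms of the increments sum to at most $\Var f$. Sum over $j$ with $t=\trel$ and apply Cauchy--Schwarz. This gives
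\begin{equation}\label{eq:test}
\Var f\le4\trel\sum_{i=1}^3\norm{f-P_if}_{\Pi_n}^2 .
\end{equation}

From now on $m=p=1$, we write $\beta$ for $\B$, and unmarked moments refer to $\Pi_n$. Given the other variables, $\log\Sigma$ has the variance of $\log\chi^2_{n+a_0}$, which is at most $C/n$. So in both models
\begin{equation}\label{eq:testS}
n\Var(\log\Sigma)\le C\trel .
\end{equation}
For \eqref{eq:density}, let $P_M^\perp$ project onto the orthogonal complement of the columns of $M$. Then $\Var(\beta\mid A,\Sigma)\le\Sigma/\norm{P_M^\perp A}^2$. Given $x$, the vector $A$ is normal with covariance at least $c(\Sigma/\Omega)I$. So $\norm{P_M^\perp A}^2$ stochastically dominates $c(\Sigma/\Omega)\chi^2_{n-q}$. The Gaussian Poincar\'e inequality and \eqref{eq:test} give, for Lipschitz $f$,
\begin{equation}\label{eq:testB}
n\Var f(\beta)\le C\trel\,\E[\Omega f'(\beta)^2].
\end{equation}

\subsection{A matching lower bound for every data set}

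\begin{theorem}\label{thm:lower}
Under Assumption~\ref{as} with $m=p=1$, the sampler for \eqref{eq:density} has $\trel\ge c\tau/(1+\Delta/\lambda)$. In particular, $\trel\asymp\tau$ whenever $\Delta\le c\lambda$.
\end{theorem}

\begin{proof}
We first show $\E\Sigma\le C$. The conditional mean of $\Gamma$ minimizes $\norm E^2/\Sigma+2\phi$. Hence $\E[\norm E^2\mid A,\Sigma]\le\norm R^2+(k+2\phi(0))\Sigma$. Thus $(n+a_0-2)\E\Sigma=\E\Psi\le Cn+(k+C)\E\Sigma$, and all terms are finite.

If $\Var(\log\Sigma)\ge1/16$, the theorem follows from \eqref{eq:testS} and $\tau\le n$. Otherwise let $\sigma=\exp(\E\log\Sigma)$. The event $\{|\log(\Sigma/\sigma)|\le1/2\}$ has probability at least $3/4$, so $\tau\le Cn/(\sigma^{-1}+\lambda\sigma^2)$. Its intersection $\mathcal U$ with $\cC$ has probability at least $1/2$, and $S\asymp\sigma\le C$ on $\mathcal U$.

Let $e$ be the direction $\dot L=0$, $\dot H=1$, $\dot G=-(M^TM)^{-1}M^T\tilde XD^{-1/2}$. Then $\norm e\le C$ and $\cQ=\norm{P_M^\perp\tilde X}^2/D$. The matrix $W$ is $(M\ \ P_M^\perp\tilde X)$ times a triangular matrix with bounded inverse. So Assumption~\ref{as}(b) gives $\cQ\le C\lambda$.

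Take $t=c(\sigma^{-3}+\lambda+\Delta)^{-1/2}$ with $c$ small. For $z\in\mathcal U$, along the segment from $z-te$ to $z+te$, the value of $S$ stays within a factor $2$ of $S(z)$. The segment therefore lies in the set $\cC'$ defined like $\cC$ with $2b$ in place of $b$, where \eqref{eq:R} also holds. On the segment, the second derivative of \eqref{eq:potential} is at most $C(\lambda+\sigma^{-3}+\Delta)$. Hence the density of $z$ satisfies $\pi(z+te)\pi(z-te)\ge c\pi(z)^2$. At least one of the two values $\pi(z\pm te)$ is thus at least $c\pi(z)$.

Let $\tilde\beta$ be $\beta$ clipped to an interval $[-C,C]$ that contains its range on $\cC'$, and put $f=(\log\Sigma,\tilde\beta)$. For $z\in\mathcal U$ we have $\norm{f(z\pm te)-f(z)}\ge ct/\sigma$. If $S(z)\le1/4$ this holds for the first coordinate, since $|H|\ge1/2$ on the segment. Otherwise $\sigma\ge c$ and it holds for the second. Therefore
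\[
\frac{ct^2}{\sigma^2}\le\sum_\pm\int\norm{f(z\pm te)-f(z)}^2\min\{\pi(z),\pi(z\pm te)\}\,dz\le8\big(\Var(\log\Sigma)+\Var\tilde\beta\big).
\]
By \eqref{eq:testS}, \eqref{eq:testB} and $\E\Sigma\le C$, the right side is at most $C\trel/n$. Hence $\trel\ge cn/(\sigma^{-1}+(\lambda+\Delta)\sigma^2)$, which proves the lower bound. Theorem~\ref{thm:main} supplies the upper bound.
\end{proof}

\subsection{Worst-case data and unequal error variances}

Let $m=p=q=1$, $M_i=1$, $a_0=B_0=1$, $c_0=0$ and $C_0=I$. Let $8$ divide $n$, and let $(u_i,u_i',u_i'')$ take each value in $\{-1,1\}^3$ equally often. For $0\le l\le n$, put $d_i=u_i\sqrt{l/n}$, so that $\lambda=1+l$. The following data sets satisfy Assumption~\ref{as} with $K=2$.

\begin{theorem}\label{thm:examples}
\begin{enumerate}
\item[(i)] If $D_i=1$ and $R_i=d_i+u_i'$, then $\trel\asymp n\lambda^{-1/3}$.
\item[(ii)] For the same data with $l=0$ and response errors $U_i=1/2$, the sampler for \eqref{eq:model2} has $\trel\asymp n$.
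\item[(iii)] Let $D_i=1+\delta u_i''$ with $0<\delta\le1/4$, and let $R_i=u_i'(1+u_i''/2)^{1/2}$. Then $\Delta=2n\delta$. If $l\le\Delta/100$, then
\[
cn\,e^{\Delta/80}\le\trel\le Cn\,e^{C\Delta}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Use $z=(L,G,H)=(\Omega^{-1/2},\Theta L,\beta L)$, whose Jacobian is $2L^{-5}$. Put $j(s)=(s-1-\log s)/2$, so that $j(L^2)\ge(L-1)^2/2$.

(i) The density of $z$ is proportional to $L^{-5}\Sigma^{-3/2}e^{-\Phi_1}$, where $\Sigma=(1-H^2)/L^2$ and
\[
\Phi_1=nj(L^2)+\tfrac12\big(nG^2+l(H-L)^2+\Sigma^{-1}+\Theta^2+\beta^2\big).
\]
Since $\Sigma^{-3/2}e^{-1/(4\Sigma)}\le C$ and $|H|<1$, we have $\int L^{-5}\Sigma^{-3/2}e^{-\Phi_1/2}dz\le C/n$. Let $\eta=\lambda^{-1/3}$. On the box $|L-1|,|G|\le n^{-1/2}$, $\eta/4\le1-H\le\eta/2$, we have $\Phi_1\le C/\eta$. So the normalizing constant is at least $c\eta n^{-1}e^{-C/\eta}$. By Jensen's inequality, $\E\Phi_1\le2\log\E e^{\Phi_1/2}\le C/\eta$.

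Thus $\Phi_1\le C/\eta$ with probability at least $3/4$. On that event $\Sigma\ge c\eta$, $L\ge1/2$, and
\[
\lambda(1-H)^2\le4+2l(H-L)^2+2n(L-1)^2\le C/\eta .
\]
So $\Sigma\asymp\eta$ there, and $\tau\asymp n\eta$. Apply Theorem~\ref{thm:lower}.

(ii) The density has the same form, now with $\Sigma=(1-H^2)/L^2-1/2>0$. Its normalizing constant is at most $C/n$. The two boxes with $|L-1|,|G|\le n^{-1/2}$ and $H\in[0,0.1]$ or $H\in[0.5,0.6]$ each have probability at least $c$. We have $\Sigma\ge0.4$ on the first and $\Sigma\le0.3$ on the second. So $\Var(\log\Sigma)\ge c$. Apply \eqref{eq:testS} and Theorem~\ref{thm:response}.

(iii) Here $\Omega_i=\Omega(1+su_i'')$ with $s=\delta H^2\le1/4$. All cross terms in the likelihood cancel. The density of $z$ is proportional to
\[
L^{-5}\Sigma^{-3/2}e^{-(\Sigma^{-1}+\Theta^2+\beta^2)/2}
\exp\Big(n\psi(s)-nj(\alpha L^2)-\frac{nG^2+lH^2}{2(1-s^2)}\Big),
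\]
where
\[
\alpha=\frac{1-s/2}{1-s^2}\in[7/8,1],\qquad\psi(s)=\tfrac14\log(1-s^2)-\tfrac12\log(1-s/2).
\]
On $[0,1/4]$ we have $7/60\le\psi'\le2/7$, so $s/10\le\psi(s)\le3s/10$.

Consider the set $0.8\le H\le0.9$, $|\alpha L^2-1|\le n^{-1/2}$, $|G|\le n^{-1/2}$. It lies in $\{\beta>1/8\}$. Its unnormalized mass is at least $cn^{-1}e^{0.064n\delta-l}\ge cn^{-1}e^{0.044n\delta}$.

If $|\beta|\le1/8$, then $|H|\le1/4$ or $L\ge2$. The unnormalized integral of $1+\Omega$ over $\{|H|\le1/4\}$ is at most $Cn^{-1}e^{0.019n\delta}$. Over $\{L\ge2\}$ it is at most $Ce^{-n/2}$, because $j(3.5)>0.6$ and $\psi\le0.075$. Hence
\[
\E\big[(1+\Omega)1_{|\beta|\le1/8}\big]\le Ce^{-n\delta/40}\,\Pi_n(|\beta|>1/8).
\]
In particular $\Pi_n(|\beta|>1/8)\ge c$. Let $f(\beta)$ be $8\beta$ clipped to $[-1,1]$. It has mean zero by symmetry, so its variance is at least $c$. Now \eqref{eq:testB} gives $\trel\ge cne^{n\delta/40}$. The upper bound is Theorem~\ref{thm:main}.
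\end{proof}

In the family (iii), the relaxation time is at most $Cn\lambda^{-1/3}$ when $\Delta\le c\lambda$, and at least $cne^{\Delta/80}$ when $\Delta\ge100\lambda$. So the threshold $\Delta\asymp\lambda$ in Theorem~\ref{thm:main} has the correct order. Taking $\delta=1/4$ and $l=n/200$ gives bounded data, a well-conditioned design and error variances $3/4$ and $5/4$, for which the relaxation time is exponential in $n$.

\section{Conclusion and Future Directions}\label{sec:conclusion}

Under Assumption~\ref{as}, geometric ergodicity of the EIV Gibbs sampler can be replaced by a rate with explicit dependence on the sample size, the design and the error covariances. With common error covariances, the worst-case relaxation time has order $n$, whether or not the response is mismeasured. With one exactly observed response and one mismeasured feature, its order is $\tau$ for each data set. Unequal error variances can make it exponential.

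Several questions remain. The qualitative theorem of \cite{Brown} needs no scale conditions, whereas our constants depend on $K$. They therefore depend on the response dimension and the prior scales, and we have not tracked this dependence. The case $p+q\ge n$ is not covered. A lower bound for individual data sets is proved only for model \eqref{eq:model1} with $m=p=1$. Finally, we do not know whether the $O(n\log n)$ burn-in holds from every initial state when $\Delta=0$; the uniform bound proved here is $O(n^4)$.

\end{document}
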